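\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\inhom}{\mathcal{H}om}
\DeclareMathOperator{\sing}{Sing}

\title[Locally free distributions on the projective three-space]{The second Chern class of locally free distributions on the projective three-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a codimension one distribution of degree $d\ge3$ on $\PP^3$ with locally free tangent sheaf has second Chern class at most $d(d-1)$, and that this bound is attained in every such degree. No hypothesis is made on the singular scheme. We determine the Chern classes and the stability of locally free tangent sheaves in degree $3$. For $d\ge10$, we find all distributions attaining the bound and show that their moduli space is irreducible. We also prove that the singular scheme of an arbitrary codimension one distribution of degree $d\ge1$ on $\PP^3$ lies on no surface of degree $d$, answering a question of Galeano, Jardim and Muniz.
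\end{abstract}

\maketitle

\section{Introduction}

Calvo-Andrade, Corr\^ea and Jardim began in \cite{CCJ} the classification of codimension one distributions $\sF$ on $\PP^3$ by the invariants of their tangent sheaves $T_\sF$. Their main theorem \cite[Theorem 9.5]{CCJ} treats distributions of degree $2$ with $T_\sF$ locally free, under the assumption that the singular curve is reduced up to deformation. Galeano, Jardim and Muniz \cite{GJM} completed the classification in degree $2$; without that assumption there is one more case, with $c_2(T_\sF)=3$. In degree $3$, Galeano and Chaljub \cite{GC} gave a list of numerical candidates. For locally free sheaves it reads $c_2(T_\sF)\in\{-2,0,2,4,6,8\}$, and the existence of the four non-split cases is not decided there. In arbitrary degree $d$, one finds in \cite[Section 4]{CCJ} the bounds $1-d\le c_2(T_\sF)\le d^2+2$, together with a smaller upper bound for locally free sheaves with reduced singular scheme. Bounds for integrable distributions are studied in \cite{M}.

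In this paper we consider locally free tangent sheaves in all degrees, with no restriction on the singular scheme. Our main result is the optimal upper bound.

\begin{thmintro}\label{A}
Let $\sF$ be a codimension one distribution of degree $d\ge3$ on $\PP^3$ with locally free tangent sheaf. Then
$$ 1-d\le c_2(T_\sF)\le d(d-1), \qquad\text{that is,}\qquad d+2\le\deg\sing(\sF)\le d^2+d+1 . $$
Every multiple of $d-1$ between $1-d$ and $d(d-1)$ is the second Chern class of such a distribution.
\end{thmintro}

The lower bound on $c_2$ is the one in \cite{CCJ}. For $d=0,1,2$ the maximum of $c_2(T_\sF)$ is $2,0,3$ respectively \cite{CCJ,GJM}, so the maximum is now known in every degree. For $d\geq3$ it is attained by
$$ \omega=x^d(x\,dz-z\,dx)+y^d(y\,dw-w\,dy)+(xz^{d-1}+yw^{d-1})(x\,dy-y\,dx), $$
whose singular scheme is a line with multiplicity $d+2$. The reducedness assumption of \cite{CCJ} excludes all extremal distributions of degree $d\ge3$: their singular curves have Euler characteristic $2+\frac12d(d+1)(d-2)$, which exceeds their degree, and this is impossible for a reduced curve.

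In degree $3$, Theorem \ref{A} leads to the following analogue of the main theorem of \cite{CCJ}.

\begin{thmintro}\label{B}
Let $\sF$ be a codimension one distribution of degree $3$ on $\PP^3$ with locally free tangent sheaf. Then $H^1(T_\sF(-2))=0$, and $\sF$ belongs to one of the following five types. All five occur.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$c_2(T_\sF)$ & $T_\sF$ & $\deg\sing(\sF)$ & $p_a(\sing(\sF))$\\ \hline
$-2$ & $\OO(1)\oplus\OO(-2)$ & $13$ & $21$\\
$0$ & $\OO\oplus\OO(-1)$ & $11$ & $14$\\
$2$ & stable & $9$ & $7$\\
$4$ & stable & $7$ & $0$\\
$6$ & stable & $5$ & $-7$\\ \hline
\end{tabular}
\end{center}
\end{thmintro}

We also describe the case of equality in Theorem \ref{A} in high degree. For forms $P,Q\in\C[x,y]$ of degree $r$, put
$$ \omega_{P,Q}:=r(P\,dz+Q\,dw)-z\,dP-w\,dQ . $$

\begin{thmintro}\label{Cc}
Let $d\ge10$. A codimension one distribution of degree $d$ on $\PP^3$ has locally free tangent sheaf with $c_2=d(d-1)$ if and only if it is defined, in suitable coordinates, by
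$$ \omega_{P,Q}+S\,(x\,dy-y\,dx), $$
where $P,Q\in\C[x,y]$ are coprime forms of degree $d+1$, and $\{S=0\}$ is a surface of degree $d$ that contains the line $\{x=y=0\}$ and is smooth along it. The moduli space of these distributions is irreducible of dimension $\binom{d+3}{3}+d+6$.
\end{thmintro}

We do not know whether Theorem \ref{Cc} extends to $3\le d\le9$. For $d\ge4$, we do not determine which integers not divisible by $d-1$ occur in Theorem \ref{A}.

The proofs start from a statement about arbitrary distributions. It answers the first question in the introduction of \cite{GJM}, where it is verified for $d\le2$.

\begin{thmintro}\label{D}
The singular scheme of a codimension one distribution of degree $d\ge1$ on $\PP^3$ is not contained in any surface of degree $d$.
\end{thmintro}

Theorem \ref{D} is proved in Section \ref{sec:surf}. We use it to show that a locally free distribution whose singular curve has degree at most $d+2$ has a jumping line of very high order. In Section \ref{sec:jump} we blow up this line and obtain divisibility conditions on $c_2$. Section \ref{sec:ex} contains the examples. Theorems \ref{A}, \ref{B} and \ref{Cc} are proved in Sections \ref{sec:bound}, \ref{sec:three} and \ref{sec:ext}.

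\section{Locally free distributions on $\PP^3$}\label{sec:prel}

We work over $\C$, and write $\OO=\OO_{\PP^3}$ and $T=T\PP^3$. The homogeneous coordinates are $x,y,z,w$, and $R$ is the radial vector field on $\C^4$. A \emph{curve} is a closed subscheme of pure dimension one without embedded points.

A codimension one distribution $\sF$ of degree $d$ is defined by a $1$-form $\omega$ on $\C^4$ with $\omega(R)=0$, whose four coefficients are forms of degree $d+1$ without a common factor. The coefficients define the singular scheme $Z=\sing(\sF)$, and there is an exact sequence
\begin{equation}\label{dist}
0\to T_\sF\xrightarrow{\ \phi\ }T\xrightarrow{\ \omega\ } I_Z(d+2)\to0 .
\end{equation}
For $d\ge1$, the sheaf $T_\sF$ is locally free if and only if $Z$ is a curve \cite[Lemma 2.1]{CCJ}. In that case we call $\sF$ \emph{locally free} and put
$$ E:=T_\sF,\qquad C:=Z,\qquad c:=c_2(E),\qquad e:=\deg C . $$
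By \cite[Theorem 3.1]{CCJ},
\begin{equation}\label{chern}
c_1(E)=2-d,\qquad c=d^2+2-e,\qquad 2\chi(\OO_C)=d^3+2d^2+2d-(3d-2)e .
\end{equation}

For a line $L$, define the integer $k_L$ by
$$ E|_L\simeq\OO_L(k_L)\oplus\OO_L(2-d-k_L),\qquad k_L\ge2-d-k_L . $$
Let $\sS_L:=\inhom(\OO_L,\OO_C)$ be the subsheaf of $\OO_C$ annihilated by $I_L$. It is a vector bundle on $L$, and its generic fibre is the socle of the local ring of $C$ at the generic point of $L$.

\begin{Lemma}\label{socle}
For every line $L$ we have $\sS_L(d)\simeq\ker(\phi|_L:E|_L\to T|_L)$.
\end{Lemma}

\begin{proof}
Both sides equal $\mathcal{T}or_2(\OO_C(d+2),\OO_L)$. For the left side use the Koszul resolution of $\OO_L$. For the right side use the resolution $0\to E\to T\to\OO(d+2)$ of $\OO_C(d+2)$.
\end{proof}

\section{Surfaces containing the singular scheme}\label{sec:surf}

\subsection{The Gauss map}

We prove Theorem \ref{D} by comparing the degrees of the Gauss map; see \cite{FP} for these invariants in the case of foliations.

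\begin{proof}[Proof of Theorem \ref{D}]
Let $X$ be the blow-up of $\PP^3$ along $Z$. It is the closure of the graph of the rational map $\PP^3\dashrightarrow\check\PP^3$ given by the coefficients of $\omega$. Let $H$ and $M$ be the pullbacks to $X$ of the hyperplane classes of $\PP^3$ and $\check\PP^3$. Then $I_Z\cdot\OO_X=\OO_X(M-(d+1)H)$. We have $H^3=1$, and $H^2M=d+1$ because a general line misses $Z$.

Since $\omega(R)=0$, the tautological maps form a complex
$$ \OO_X(-H)\to\OO_X^{\oplus4}\to\OO_X(M). $$
Its middle cohomology is a vector bundle of rank $2$ with total Chern class $(1-H)^{-1}(1+M)^{-1}$. The third Chern class vanishes, so $H^3-H^2M+HM^2-M^3=0$. Hence
$$ M^2(M-H)=H^3-H^2M=-d<0 . $$
As $M$ is base point free, $\OO_X(M-H)$ has no nonzero section. But a nonzero section of $I_Z(d)$ would pull back to one.
\end{proof}

Twisting \eqref{dist} by $\OO(-2)$ gives $H^1(T_\sF(-2))\simeq H^0(I_Z(d))$, and we obtain the following.

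\begin{Cor}\label{h1}
Every codimension one distribution of degree $d\ge1$ on $\PP^3$ satisfies $H^1(T_\sF(-2))=0$.
\end{Cor}

\subsection{Singular curves of small degree}

Let $\sF$ be locally free of degree $d\ge1$. For an irreducible component $\Gamma$ of $C_{\rm red}$, let $(\Lambda_\Gamma,\m)$ be the local ring of $C$ at the generic point of $\Gamma$. Let $m_\Gamma$ be its length, and let $\nu_\Gamma\le m_\Gamma$ be the least integer $\nu$ with $\m^\nu=0$. The argument for the next lemma is the one used to study curves lying on no surface of degree less than their own; see \cite[Proposition 3.1]{S}.

\begin{Lemma}\label{excess}
\begin{enumerate}
\item[(i)] We have
$\displaystyle \sum_{\Gamma\text{ a line}}(m_\Gamma-\nu_\Gamma)+\sum_{\Gamma\text{ not a line}}m_\Gamma\le e-d-1 .$
In particular $e\ge d+1$.
\item[(ii)] If a surface of degree $s$ contains a subcurve of $C$ of degree $e'$, then $e'-s\le e-d-1$.
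\end{enumerate}
\end{Lemma}

\begin{proof}
For each line $\Gamma$, take the $\nu_\Gamma$-th power of a linear form vanishing on it. Every other component $\Gamma$ lies on a surface of degree $\deg\Gamma-1$, as one sees by projecting from a smooth point of $\Gamma$; take the $m_\Gamma$-th power of its equation. The product of these forms vanishes at the generic points of $C$, hence on $C$. By Theorem \ref{D} its degree is at least $d+1$, which is (i).

The same construction shows that every curve $C'$ lies on a surface of degree $\deg C'$. Let $G$ be the equation of the surface in (ii). The ideal $(I_C:G)$ defines a curve $C'$, possibly empty, of degree at most $e-e'$. So $C$ lies on a surface of degree $s+e-e'$, and Theorem \ref{D} gives (ii).
\end{proof}

We next bound the Euler characteristic of a curve by pairing a filtration with its annihilator filtration. For dualities of this kind on multiple curves, see \cite{BF}.

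\begin{Lemma}\label{pairing}
Let $Y\subset\PP^3$ be a curve which is generically Gorenstein, and generically reduced along each component that is not a line. Let $\alpha\ge0$ be an integer such that, for every line $L\subset Y$, the line bundle $\inhom(\OO_L,\OO_Y)$ on $L$ has degree at most $\alpha$. Then $2\chi(\OO_Y)\le(\alpha+2)\deg Y$.
\end{Lemma}

\begin{proof}
A maximal chain of subcurves of $Y$ gives ideals $\OO_Y=J_0\supset J_1\supset\dots\supset J_n=0$ such that each $N_i:=J_{i-1}/J_i$ is a torsion free sheaf of rank one on a component $\Gamma_i$ of $Y_{\rm red}$. Let $J_i^\perp$ be the annihilator of $J_i$ in $\OO_Y$, and put $N_i':=J_i^\perp/J_{i-1}^\perp$. Multiplication gives an injection
\begin{equation}\label{inj}
N_i'\hookrightarrow\inhom\big(N_i,\inhom(\OO_{\Gamma_i},\OO_Y)\big).
\end{equation}
As $Y$ is generically Gorenstein, the target is torsion free of rank one on $\Gamma_i$. Since $J_0^\perp=0$ and $J_n^\perp=\OO_Y$, counting lengths at the generic points shows that each $N'_i$ has rank exactly one.

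If $\Gamma_i$ is a line, \eqref{inj} gives $\deg N_i+\deg N'_i\le\alpha$, that is, $\chi(N_i)+\chi(N_i')\le\alpha+2$. Otherwise $Y$ is generically reduced along $\Gamma_i$, so restriction to $\Gamma_i$ embeds both $N_i$ and $N_i'$ in $\OO_{\Gamma_i}$. Then $\chi(N_i)+\chi(N_i')\le2\chi(\OO_{\Gamma_i})\le2$. In both cases the sum is at most $(\alpha+2)\deg\Gamma_i$. Now add over $i$.
\end{proof}

\begin{Prop}\label{chi}
Let $\sF$ be locally free of degree $d\ge3$, with $e\le d+2$. Let $\kappa\ge d$ be an integer such that $k_L\le\kappa$ for every line $L$. Then
$$ 2\chi(\OO_C)\le e\,(\kappa-d+2). $$
\end{Prop}

\begin{proof}
Put $\alpha=\kappa-d$. By Lemma \ref{socle}, every line subbundle of every $\sS_L$ has degree at most $\alpha$. By Lemma \ref{excess}(i), $C$ is generically reduced along the components that are not lines. If $C$ is generically Gorenstein, Lemma \ref{pairing} applies directly.

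Suppose instead that $\Lambda_L$ is not Gorenstein for some line $L$. A component with $m_\Gamma=\nu_\Gamma$ has principal maximal ideal, so it is generically Gorenstein. Lemma \ref{excess}(i) therefore shows that $e=d+2$, that $m_L=\nu_L+1$, and that all other components are lines with $m_\Gamma=\nu_\Gamma$. These lines are disjoint from $L$. Indeed, if one of them lay in a plane with $L$, that plane counted $\nu_L$ times would contain a subcurve of $C$ of degree at least $\nu_L+2$, contrary to Lemma \ref{excess}(ii).

The Hilbert function of $\Lambda_L$ is $(1,2,1,\dots,1)$. Hence the only ideals contained in $\m^2$ are the powers of $\m$, and at most one one-dimensional subspace of the socle lies in $\m^2$. By Lemma \ref{socle} the socle has dimension $2$, and
$$ \sS_L=\OO_L(k_L-d)\oplus\sN,\qquad \sN\simeq\OO_L(2-2d-k_L). $$
There are infinitely many choices of the complement $\sN$, so we may assume that its generic fibre is not contained in $\m^2$.

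Define $Y\subset C$ by $\OO_Y=\OO_C/\sN$. The sheaf $\OO_C/\sS_L$ embeds in $\OO_C(1)^{\oplus2}$, so it is pure; hence $Y$ is a curve, of degree $e-1$. Its local ring at the generic point of $L$ has principal maximal ideal, so it is Gorenstein. By purity of $\OO_C/\sS_L$ we get $\inhom(\OO_L,\OO_Y)=\sS_L/\sN\simeq\OO_L(k_L-d)$. Away from $L$ the curves $Y$ and $C$ coincide. So Lemma \ref{pairing} applies to $Y$. Finally, $\chi(\sN)=3-2d-k_L<0$ because $2k_L\ge2-d$. Thus $2\chi(\OO_C)<2\chi(\OO_Y)\le(e-1)(\alpha+2)$.
\end{proof}

\section{Jumping lines of the tangent sheaf}\label{sec:jump}

Bounds for the order of jumping lines of rank $2$ bundles are classical; see for instance \cite{Ch}. The inclusion $E\subset T$ gives much more precise information when the order is close to $c$.

\begin{Prop}\label{jump}
Let $\sF$ be locally free of degree $d\ge3$, and let $L=\{x=y=0\}$ be a line with $k:=k_L\ge3$. Then $k\le c$. Moreover:
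\begin{enumerate}
\item[(i)] If $k=c$, then $c=(r-1)(d-1)$ for some integer $r\ge0$, and $\omega(v)=0$ for a vector field $v$ on $\C^4$ whose coefficients are forms of degree $r$ in $x,y$ without a common zero on $\PP^1$. Every point of $\PP^3\setminus L$ at which $v$ is proportional to $R$ lies on $C$.
\item[(ii)] If $d\ge4$ and $c+2-d\le k<c$, then $d$ divides $c-1$ or $d-3$ divides $c$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $\pi:W\to\PP^3$ be the blow-up of $L$, with exceptional divisor $D$. Let $p:W\to\PP^1$ be the morphism whose fibres $\Pi_t$ are the planes through $L$. Write $H$ for the pullback of the hyperplane class and $F=H-D$ for the class of a fibre. Then $H^3=H^2F=1$ and $F^2=0$.

Let $E_1$ be the kernel of the surjection $\pi^*E\to\OO_D((2-d-k)H)$, and put $E':=E_1(D)$. This is a rank $2$ vector bundle. Since $k\ge3$ and $T|_L=\OO_L(2)\oplus\OO_L(1)^{\oplus2}$, the map $\phi|_L$ is zero on $\OO_L(k)$. So $E_1\to\pi^*T$ vanishes along $D$, and we get a morphism $E'\to\pi^*T$ which agrees with $\phi$ outside $D$. The formulas for an elementary modification give $c_1(E_1)=(2-d)H-D$ and $c_2(E_1)=cH^2-kHD$. Hence
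$$ c_1(E')=(3-d)H-F,\qquad c_2(E')\cdot H=c,\qquad c_2(E')\cdot F=c+2-d-k . $$
For every $t$, the bundle $E_t:=E'|_{\Pi_t}$ is a subsheaf of $T|_{\Pi_t}$, because $C$ contains no plane. It has $c_1(E_t)=3-d$ and $c_2(E_t)=c+2-d-k$. There are two possibilities for each $t$.

\smallskip
(a) $H^0(E_t(-1))\ne0$. A nonzero section maps to a constant vector field, whose zero scheme on $\Pi_t$ is empty or one reduced point. So $c_2(E_t(-1))=c-k$ equals $0$ or $1$. The cokernel of the section is a subsheaf of $\OO_{\Pi_t}(1-d)$, so $h^0(E_t(-1))=1$.

\smallskip
(b) $H^0(E_t(-1))=0$. Let $j\ge0$ be minimal with $H^0(E_t(j))\ne0$. If $2j\ge d-3$, then $E_t$ is $\mu$-semistable, and the Bogomolov inequality gives $4c_2(E_t)\ge(d-3)^2$. If $2j<d-3$, a nonzero section of $E_t(j)$ has $c_2(E_t)-j(d-3-j)$ zeros. In either case $c_2(E_t)\ge0$. If $c_2(E_t)=0$ and $d\ge4$, then $j=0$ and the section has no zeros, so $E_t\simeq\OO_{\Pi_t}\oplus\OO_{\Pi_t}(3-d)$.

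\smallskip
Suppose that $k>c+2-d$. Then (a) holds for every $t$, so $k\in\{c-1,c\}$. This proves that $k\le c$ in all cases. By Grauert's theorem $p_*E'(-H)=\OO_{\PP^1}(-r)$ for some $r$, and there is a section $\sigma$ of $E'(rF-H)$ which is nonzero on every fibre. Its image in $\pi^*T(rF-H)$ is a nowhere vanishing section $v$ of
$$ p_*\pi^*T(rF-H)=\OO_{\PP^1}(r)^{\oplus4}. $$
Thus $r\ge0$, and $v$ is a vector field of the kind described in (i), with $\omega(v)=0$. The zero scheme $Y$ of $\sigma$ meets each fibre in a scheme of length $c-k$, and
$$ Y\cdot H=c_2(E'(rF-H))\cdot H=c-(r-1)(d-1). $$
If $k=c$, then $Y$ is empty and $c=(r-1)(d-1)$. At a point outside $L$ where $v$ is proportional to $R$, the map $\phi$ kills the nonzero vector $\sigma$, so the point lies on $C$. This proves (i). If $k=c-1$, then $Y$ is the section $t\mapsto[v(t)]\in\Pi_t$ of $p$. So $Y\cdot H=r$ and $c=(r-1)d+1$.

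It remains to treat $k=c+2-d$ with $d\ge4$. Now $c-k\ge2$, so (b) holds for every $t$, and $E_t\simeq\OO_{\Pi_t}\oplus\OO_{\Pi_t}(3-d)$. Hence $p_*E'=\OO_{\PP^1}(-r)$ for some $r$, and $E'(rF)$ has a nowhere vanishing section. Therefore $0=c_2(E'(rF))\cdot H=c-(d-3)r$. This completes the proof of (ii).
\end{proof}

\section{Construction of locally free distributions}\label{sec:ex}

We check local freeness by computing lengths of plane sections, using the following lemma.

\begin{Lemma}\label{local}
Let $\m$ be the maximal ideal of $\C[[x,y]]$. Let $s\in\m\setminus\m^2$, $a,b\in\m^j$ and $f,g\in\m^{j+1}$, and put $I=(a+ys,\,b-xs,\,f,\,g)$. Assume one of the following:
\begin{enumerate}
\item[(i)] $j\ge3$ and $(s,f,g)=(s)+\m^{j+1}$;
\item[(ii)] $j=2$, the quadratic parts of $a+ys$ and $b-xs$ are linearly independent, and $f,g$ are coprime cubic forms.
\end{enumerate}
Then $I$ has colength $j+2$.
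\end{Lemma}

\begin{proof}
Assume (i). From $s\m\subset I+\m^j$ we get $s\m^j\subset I+\m^{2j-1}\subset I+\m^{j+2}$. The hypothesis on $f,g$ gives $\m^{j+1}\subset(f,g)+s\m^j$. By Nakayama's lemma $\m^{j+1}\subset I$, and then also $s\m^2\subset I$. Write $\m=(s,t)$. The quotient of $\C[[x,y]]$ by $s\m^2+\m^{j+1}$ has basis $1,t,\dots,t^j,s,st,s^2$. In this quotient $a+ys$ and $b-xs$ are linearly independent and annihilated by $\m$, and they generate the image of $I$. So the colength is $(j+4)-2$.

Assume (ii). Two independent binary quadrics generate either all cubics, or all cubics divisible by some linear form. That linear form does not divide both $f$ and $g$. So $\m^3\subset I+\m^4$, hence $\m^3\subset I$, and the colength is $6-2$.
\end{proof}

\begin{Prop}\label{family}
Let $d\ge3$ and $3\le r\le d+1$. Let $P,Q\in\C[x,y]$ be coprime forms of degree $r$. Let $\{S=0\}$ be a surface of degree $d$ containing $L=\{x=y=0\}$ and smooth along $L$. Then there is a form $U$ of degree $d+1-r$ such that
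$$ \omega=U\,\omega_{P,Q}+S\,(x\,dy-y\,dx) $$
defines a locally free distribution of degree $d$ with $c=(r-1)(d-1)$. If $r=d+1$, one can take $U=1$.
\end{Prop}

\begin{proof}
Put $a=zP_x+wQ_x$ and $b=zP_y+wQ_y$; both lie in $I_L^{r-1}$. The singular scheme $Z$ is defined by
$$ Ua+yS,\qquad Ub-xS,\qquad UP,\qquad UQ . $$
Choose $U$ coprime to $S$ and such that $U|_L$ is nonzero with simple zeros. If $r=3$, we require in addition that the quadratic parts along $L$ of $Ua+yS$ and $Ub-xS$ be linearly independent at every point of $L$. This is achieved by replacing $U$ by $\varepsilon U$ for a general $\varepsilon\in\C$. Indeed, the condition fails on a closed subset of $L\times\mathbb{A}^1$ which does not meet $L\times\{0\}$.

Outside $L$ the forms $P,Q$ have no common zero, and neither do $x,y$. So there $Z$ coincides with the complete intersection $\Gamma=\{U=S=0\}$. This is a curve of degree $d(d+1-r)$, empty if $r=d+1$. It does not contain $L$, and it is smooth at the points where it meets $L$.

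Let $q\in L$ and let $\Pi$ be a general plane through $q$. Then $x,y$ give local coordinates on $\Pi$, and $s:=S|_\Pi$ has order one at $q$. Since $P$ and $Q$ do not both vanish on the tangent line of $\{s=0\}$, we have $(s,P,Q)=(s)+\m^r$. If $U(q)\ne0$, Lemma \ref{local} with $j=r-1$ shows that $Z\cap\Pi$ has length $r+1$ at $q$. If $U(q)=0$, then $U$ is a local parameter on $\{s=0\}\subset\Pi$, and Lemma \ref{local} with $j=r$ gives length $r+2$.

Taking $q$ general, we see that $Z$ has multiplicity $r+1$ along $L$. So for every $q\in L$, the length of $Z\cap\Pi$ at $q$ equals the intersection number at $q$ of $\Pi$ with the cycle $[Z]=(r+1)[L]+[\Gamma]$. The difference between these two numbers is the length of the annihilator in $\OO_{Z,q}$ of the equation of $\Pi$. This equation is therefore a non-zero-divisor, and $Z$ has no embedded point at $q$.

Thus $Z$ is a curve, of degree $r+1+d(d+1-r)$. By \eqref{chern}, $c=(r-1)(d-1)$.
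\end{proof}

\begin{Cor}\label{exist}
For $d\ge3$ and $-1\le j\le d$, there is a locally free distribution of degree $d$ with $c=j(d-1)$.
\end{Cor}

\begin{proof}
For $j\ge2$, apply Proposition \ref{family} with $r=j+1$, $P=x^r$, $Q=y^r$ and $S=xz^{d-1}+yw^{d-1}$.

For $j\le1$ we use a variant of the Bertini argument of \cite[Proposition 5.1]{CCJ}. Let $E$ be a rank $2$ bundle with $c_1(E)=2-d$, such that $E(d-1)$ is generated by its global sections outside a line. The same then holds for $E^\vee\otimes T=E(d-1)\otimes T(-1)$. So a general morphism $E\to T$ drops rank in codimension at least $2$. Its cokernel is torsion free, and $E$ is the tangent sheaf of a distribution.

For $j=-1$ and $j=0$, take $E=\OO(1)\oplus\OO(1-d)$ and $E=\OO\oplus\OO(2-d)$. For $j=1$, let $Y$ be the double line with ideal $(x^2,xy,y^2,xz^{d-1}+yw^{d-1})$. By Ferrand's construction it is a local complete intersection with dualizing sheaf $\OO_Y(-d)$. The Serre correspondence (see \cite[Section 1]{H} for both facts) gives a vector bundle
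$$ 0\to\OO(-1)\to E\to I_Y(3-d)\to0 $$
with $c_1(E)=2-d$ and $c_2(E)=d-1$. The bundle $E(d-1)$ is an extension of $I_Y(2)$ by $\OO(d-2)$, so it is generated by global sections outside $\{x=y=0\}$.
\end{proof}

\section{The bound on the second Chern class}\label{sec:bound}

\begin{proof}[Proof of Theorem \ref{A}]
The inequality $c\ge1-d$ is proved in \cite[Section 4]{CCJ}, and the existence statement is Corollary \ref{exist}. By Lemma \ref{excess}(i) we have $e\ge d+1$, so it remains to exclude $e=d+1$. In that case \eqref{chern} gives
$$ c=d^2-d+1,\qquad 2\chi(\OO_C)=d^3-d^2+d+2 . $$
If $k_L\le c-1$ held for every line, Proposition \ref{chi} would give
$$ 2\chi(\OO_C)\le(d+1)(d^2-2d+2)=d^3-d^2+2, $$
which is false. So $k_L\ge c$ for some line $L$. By Proposition \ref{jump}, $k_L=c$ and $d-1$ divides $c=d(d-1)+1$. This is impossible for $d\ge3$.
\end{proof}

\section{Classification of degree 3 distributions}\label{sec:three}

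\begin{proof}[Proof of Theorem \ref{B}]
The vanishing of $H^1(E(-2))$ is Corollary \ref{h1}. We have $c_1(E)=-1$ and $H^0(E(-2))\subset H^0(T(-2))=0$. So if $E$ splits, it is $\OO(1)\oplus\OO(-2)$ or $\OO\oplus\OO(-1)$.

Suppose that $E$ does not split. Then $H^0(E(-1))=0$ by \cite[Lemma 4.3]{CCJ}. We claim that $H^0(E)=0$; this also follows from the classification in \cite{Ba}, but Corollary \ref{h1} gives a short proof. A nonzero section of $E$ would vanish on a nonempty curve $Y$ with dualizing sheaf $\OO_Y(-5)$, and would give an exact sequence
$$ 0\to\OO\to E\to I_Y(-1)\to0 . $$
From $H^1(E(-2))=0$ we get $H^0(\OO_Y(-3))=H^1(I_Y(-3))=0$. By duality, $H^1(\OO_Y(-2))=0$. But this group surjects onto $H^1(\OO_\Gamma(-2))$ for any integral curve $\Gamma\subset Y$, and $\chi(\OO_\Gamma(-2))<0$. This contradiction proves the claim.

Hence $E$ is stable, and $c>0$ by the Bogomolov inequality. By \eqref{chern} we have $2\chi(\OO_C)=51-7e$, so $e$ is odd and $c=11-e$ is even. Theorem \ref{A} leaves $c\in\{2,4,6\}$. The degrees and genera in the table follow from \eqref{chern}, and all five cases occur by Corollary \ref{exist}.
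\end{proof}

\section{Extremal distributions and their moduli space}\label{sec:ext}

We now prove Theorem \ref{Cc}. By Proposition \ref{family} with $r=d+1$, the forms in its statement define locally free distributions with $c=d(d-1)$. Conversely, let $\sF$ be locally free of degree $d\ge10$ with $c=d(d-1)$, so that $e=d+2$.

\subsection{A tangent vector field in two variables}

By \eqref{chern}, $2\chi(\OO_C)=d^3-d^2-2d+4$. If $k_L\le c+1-d$ held for every line, Proposition \ref{chi} would give
$$ 2\chi(\OO_C)\le(d+2)(d^2-3d+3)=d^3-d^2-3d+6, $$
which is false. So there is a line $L=\{x=y=0\}$ with $k_L\ge c+2-d$.

Clearly $d$ does not divide $c-1$. Nor does $d-3$ divide $c$, since $c\equiv6\pmod{d-3}$ and $d\ge10$. By Proposition \ref{jump} we therefore have $k_L=c$, and $\omega(v)=0$ for a vector field
$$ v=v_1\partial_x+v_2\partial_y+v_3\partial_z+v_4\partial_w $$
whose coefficients are forms of degree $d+1$ in $x,y$ without a common zero on $\PP^1$. Put $\Delta:=xv_2-yv_1$. As before, $\Pi_t$ denotes the plane through $L$ corresponding to $t\in\PP^1$. The point $[v(t)]$ lies on $\Pi_t$ exactly when $\Delta(t)=0$.

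\begin{Lemma}\label{delta}
The form $\Delta$ is zero.
\end{Lemma}

\begin{proof}
Suppose that $\Delta\ne0$. The $1$-forms with coefficients in $\C[x,y]$ that annihilate $v$ form a free $\C[x,y]$-module. It has a basis $\theta_1,\theta_2,\theta_3$ whose coefficients have degrees $0\le r_1\le r_2\le r_3$, with $r_1+r_2+r_3=d+1$, and the covectors $\theta_i(t)$ are linearly independent for every $t\in\PP^1$. Note that $r_3\ge4$. Expanding $\omega$ in monomials in $z,w$, we get
$$ \omega=U_1\theta_1+U_2\theta_2+U_3\theta_3,\qquad\deg U_i=d+1-r_i . $$
The $U_i$ have no common factor, and $C$ contains the scheme $\{U_1=U_2=U_3=0\}$. The forms $l_i:=\theta_i(R)$ have degree $r_i+1$ and satisfy
\begin{equation}\label{euler}
U_1l_1+U_2l_2+U_3l_3=0 .
\end{equation}

The set $\{l_1=l_2=0\}$ meets $\Pi_t\setminus L$ in at most one point if $\Delta(t)\ne0$, and in a subset of a line for the finitely many other $t$. So $l_1$ and $l_2$ have no common factor. A common zero of $l_1,l_2,l_3$ on $\Pi_t\setminus L$ must be the point $[v(t)]$, so there are only finitely many such zeros outside $L$.

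We claim that $U_3$ is not a nonzero constant. Otherwise $r_1=r_2=0$, and $\{l_1=l_2=0\}$ is a line. It is not $L$, since then $v_1=v_2=0$ and $\Delta=0$. By \eqref{euler}, $l_3$ vanishes on this line, which contradicts the finiteness just shown.

Hence there is an irreducible form $G$ dividing $U_3$, of some degree $g\ge1$; if $U_3=0$, take any linear form. Choose $\{i,j\}=\{1,2\}$ such that $G$ does not divide $l_i$. Then $G$ does not divide $U_j$, for otherwise \eqref{euler} would make it divide all three of $U_1,U_2,U_3$. So $Y=\{G=U_j=0\}$ is a complete intersection curve. Let $Y'\subset Y$ be the subcurve defined by the annihilator of $l_i$. By \eqref{euler}, $U_i$ vanishes on $Y'$, so $Y'\subset C$. Since $\OO_{Y'}(-r_i-1)$ is the kernel of $\OO_Y\to\OO_{Y\cap\{l_i=0\}}$, we have
$$ \deg Y'\ge g\deg U_j-g\deg l_i=g(r_3-1). $$
Thus $\deg Y'-g\ge g(r_3-2)\ge2$. As $Y'$ lies on a surface of degree $g$, this contradicts Lemma \ref{excess}(ii).
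\end{proof}

\subsection{The normal form}

By Lemma \ref{delta} we have $v_1=xh$ and $v_2=yh$ for some form $h\in\C[x,y]$.

Suppose that $h\ne0$. Then $t\mapsto[v(t)]\in\Pi_t$ maps $\PP^1$ birationally onto a curve of degree $d+1$. By Proposition \ref{jump}(i), this curve is contained in $C$. So $C$ has multiplicity at most one along $L$, and $\sS_L$ embeds in $\OO_L$. But $\phi|_L$ kills $\OO_L(c)$, so by Lemma \ref{socle} the sheaf $\sS_L$ contains $\OO_L(c-d)$, which has positive degree. This is a contradiction.

Hence $v_1=v_2=0$, and $v_3,v_4$ are coprime of degree $d+1$. The equation $\omega(v)=0$ shows that the coefficients of $dz$ and $dw$ in $\omega$ are $\lambda v_4$ and $-\lambda v_3$ for a constant $\lambda$. A $1$-form annihilating $R$ and involving only $dx,dy$ is a multiple of $x\,dy-y\,dx$. Since the coefficients of $\omega$ have no common factor, it follows that $\lambda\ne0$, and that
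$$ \omega=\omega_{P,Q}+S\,(x\,dy-y\,dx) $$
with $P,Q\in\C[x,y]$ coprime of degree $d+1$ and $\deg S=d$.

In particular $C$ is supported on $L$. The projection $(z:w)$ defines a finite morphism $C\to\PP^1$. It is flat because $C$ is Cohen--Macaulay, so all its fibres have length $d+2$. The fibre through $q\in L$ is the intersection of $C$ with a plane transverse to $L$. In the coordinates $x,y$ on this plane, let $s$ be the restriction of $S$. The ideal $I$ of the fibre satisfies
$$ I+\m^d=s\m+\m^d . $$
If $s$ were a unit, $I$ would be $\m$. If $s\in\m^2$, the colength of $I$ would be at least that of $(s)+\m^d$, which is at least $2d-1>d+2$. So $s$ has order exactly one for every $q\in L$. This means that $\{S=0\}$ contains $L$ and is smooth along it, as claimed in Theorem \ref{Cc}.

\subsection{The moduli space}

Let $\mathcal{D}$ be the moduli space, constructed in \cite[Section 2]{CCJ}, of distributions of degree $d$ with $c_2=d(d-1)$ and $c_3=0$. The condition $c_3=0$ is equivalent to local freeness \cite[Theorem 3.1]{CCJ}.

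For $L=\{x=y=0\}$, let $V_L$ be the vector space of forms $\omega_{P,Q}+S(x\,dy-y\,dx)$ with $\deg P=\deg Q=d+1$, $\deg S=d$ and $S|_L=0$. It depends only on $L$. Indeed, it consists of those $\omega\in H^0(\Omega^1_{\PP^3}(d+2))$ whose coefficients lie in $I_L^2$ and such that $\omega(u)\in\C[x,y]$ for every constant vector $u$ representing a point of $L$. Its dimension is
$$ 2(d+2)+\binom{d+3}{3}-(d+1)=\binom{d+3}{3}+d+3 . $$

The spaces $\PP(V_L)$ form a projective bundle over the Grassmannian of lines, and the conditions on $P,Q,S$ in Theorem \ref{Cc} define a nonempty open subset $\mathcal{B}$ of it. The singular schemes have constant Hilbert polynomial over the reduced base $\mathcal{B}$, so they form a flat family. This gives a morphism $\mathcal{B}\to\mathcal{D}$. It is surjective by the normal form above. It is injective because a distribution determines $\omega$ up to a scalar, and determines $L$ as the support of its singular scheme. Hence $\mathcal{D}$ is irreducible, and
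$$ \dim\mathcal{D}=4+\dim\PP(V_L)=\binom{d+3}{3}+d+6 . $$
This completes the proof of Theorem \ref{Cc}. \qed

\end{document}
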